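\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cT}{{\cal T}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cN}{{\cal N}}
\newcommand{\kF}{k_{\rm F}}
\newcommand{\ER}{E_{\rm R}}
\newcommand{\MK}{M_{\rm K}}

\begin{document}

\title{Heavy impurity on the Fermi surface to all orders:\\
recoil and the critical mass of the SU($n$) Kondo problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a particle of large but finite mass $M$, such as a $\bar D$ ($B$) meson in nuclear matter or a charm (bottom) quark in quark matter, coupled to a Fermi sea at zero temperature by a contact SU($n$) exchange interaction. Yasui and Sudoh found a term $\log M$ in the one-loop scattering amplitude and estimated that perturbation theory fails at $M\sim M_0e^{1/|g|}$, where $g$ is the dimensionless coupling and $M_0$ is a mass scale of the medium. We control the amplitude to all orders, with the recoil kept exactly, for every $n\ge2$ and every number $K$ of channels. We prove that the perturbation series converges, and that the impurity has an unscreened ground state, up to a fixed fraction of the parametrically larger mass $\MK=M_0|g|^{-K/n}e^{1/|g|}$. For $g>0$ the exact amplitude obeys a two-loop law in $\log M$ with a uniformly bounded error. This determines, up to a constant factor, the mass at which the weak-coupling regime ends.
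\end{abstract}

\maketitle

\section{Introduction}

A heavy hadron or quark in dense matter exchanges isospin or color with the fermions near the Fermi surface. Yasui and Sudoh \cite{YS} showed that this produces an analogue of the Kondo logarithm \cite{Kondo}. For an impurity of mass $M$, the ratio of the one-loop amplitude to the Born term grows as $g\log M$, where $g$ is the dimensionless coupling. By equating the two terms they estimated the order of the mass at which perturbation theory fails:
\begin{equation}
M^{\rm cr}=m\,e^{1/|g|}\quad\text{or}\quad M^{\rm cr}=\kF\,e^{1/|g|},
\label{eq:YS}
\end{equation}
for nonrelativistic fermions of mass $m$ and for massless fermions, respectively.

Later studies of this ``QCD Kondo effect'' have mostly used the heavy-quark limit, where there is no recoil. They include the summation of leading logarithms \cite{Hattori}, the analysis of overscreening \cite{Kanazawa} and conformal field theory \cite{Kimura}. For a static impurity, the scaling method \cite{Anderson} and the two-loop running of the coupling \cite{AM,NB} are classical. A rigorous renormalization group has been constructed for a hierarchical version of the static model \cite{BGJ}.

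Less is known at finite mass. Nozi\`eres argued that recoil removes edge singularities in more than one dimension \cite{Nozieres}; see also Refs.~\cite{Rosch,Chen}. Lamacraft, in a study of the mobile Kondo impurity in one dimension, noted that the one-loop integrals are nonsingular in higher dimensions \cite{Lamacraft}. These works suggest that the coupling runs down to the recoil energy $\kF^2/M$ and then stops. They do not control the higher orders. The difficulty is that recoil opens no gap: a particle and a hole of nearly equal momenta cost arbitrarily little energy.

In the present article we prove that the flow stops, and we bound the sum of all orders uniformly in the mass. The expansion converges beyond the mass (\ref{eq:YS}) by a factor that diverges as $g\to0$. No large-$n$ limit, mean field or selection of diagrams is used. The value of the two-loop coefficient is the known one. The new results are the convergence, the error bound for the exact finite-mass amplitude, and the existence of the unscreened ground state.

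Our method is an iterated Feshbach--Schur map in the spirit of Bach, Fr\"ohlich and Sigal \cite{BFS}, organized by shells of modes as in Ref.~\cite{Pizzo}. We estimate the effective interaction as an analytic function of operator arguments, a viewpoint taken from noncommutative function theory \cite{KV}.

Section~\ref{sec:model} defines the model and states the result. Section~\ref{sec:shell} constructs the effective interaction. Sections~\ref{sec:above} and \ref{sec:below} follow it above and below the recoil energy. Section~\ref{sec:disc} discusses the consequences and limitations, and the last section is a summary.

\section{Heavy impurity with recoil}\label{sec:model}

\subsection{Interaction with SU($n$) symmetry}

For a slow heavy particle, boson or fermion, the vector current interaction of Ref.~\cite{YS} becomes $(G/2)\,\vec\lambda_{\rm imp}\cdot\Psi^\dagger\vec\lambda_{\rm f}\Psi$ at the position of the impurity. Here $G$ is $G_{\rm B}$ or $G_{\rm F}$ of that paper, and both particles are in the fundamental representation. As there, we keep the modes with $(1-\Lambda)\kF\le|k|\le(1+\Lambda)\kF$, where $0<\Lambda<1$:
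\begin{equation}
\Psi_{a\alpha}(x)=\int\frac{d^3k}{(2\pi)^{3/2}}\sum_\sigma u_{\alpha\sigma}(\hat k)\,e^{ikx}c_{ka\sigma}.
\end{equation}
The index $a=1,\dots,n$ is isospin or color, and $\alpha=1,\dots,K$ labels the other components, which we call channels. We treat two cases.
\begin{itemize}
\item Nonrelativistic fermions have $\xi_k=(k^2-\kF^2)/2m$ and $u_{\alpha\sigma}=\delta_{\alpha\sigma}$. We put $\rho=m\kF/2\pi^2$. For nucleons, $K=2$.
\item Massless fermions with $N_f$ flavors have $\xi_k=|k|-\kF$, and the $u$ are positive-energy spinors of unit norm. Then $K=4N_f$. The angular average of $\sum_\sigma uu^\dagger$ is $1/2$, and we put $\rho=\kF^2/4\pi^2$.
\end{itemize}
Let $D=\max|\xi_k|$ and $\psi=\Psi(0)/\sqrt\rho$. In both cases each component of $\psi$ has spectral density $1+O(|\xi|/D)$. Also, rotations, parity and the channel symmetries (including chiral symmetry) act irreducibly on $\alpha$.

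In the frame of the impurity \cite{LLP}, the Hamiltonian at total momentum $P$ is
\begin{equation}
H(P)=H_{\rm f}+\frac{(P-P_{\rm f})^2}{2M}+\frac gn\,\psi^\dagger\cT\psi,\qquad
\cT=\tfrac12\vec\lambda_{\rm f}\cdot\vec\lambda_{\rm imp},\qquad g=nG\rho .
\label{eq:H}
\end{equation}
It acts on $\mathbb C^n$ times the Fock space of particles and holes in infinite volume, with all fermion numbers allowed. An excitation has energy $\omega=|\xi_k|$, and $H_{\rm f}$ and $P_{\rm f}$ are the total energy and momentum of the excitations. The one-loop energy denominators of Eq.~(\ref{eq:H}) are those of Ref.~\cite{YS}, and $g$ is the coupling in Eq.~(\ref{eq:YS}).

We collect the components of $\psi$ and $\psi^\dagger$ into a vector $\phi=(\phi_\mu)$. By the anticommutation relations, the part of $\phi_\mu$ made of any set of modes with $\omega\le E$ has norm at most $\sqrt{C_0E}$. Throughout, $C_0$, the positive constants $c$ and $C$, and the constants in $O(\cdot)$ depend only on $n$, $K$ and $\Lambda$. The values of $c$ and $C$ may change from line to line.

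\subsection{Scattering amplitude}\label{sec:amp}

We use the kinematics of Ref.~\cite{YS}: a fermion of momentum $q$, with $|q|=\kF$, scatters forward on an impurity at rest. To generate the external lines, add $n$ modes $d_a$ of zero energy and momentum $q$, and replace $\psi$ by $\psi+t\,u(\hat q)\,d$ for one polarization $u$.

We first remove the band modes with $\omega\le16^{-j}D$. We then eliminate from $H-E$ all states that contain band excitations, as in Brillouin--Wigner theory. At $t=0$ the resulting operator is the inverse impurity propagator. Its lowest zero is the impurity energy $e$, and its derivative there with respect to $-E$ is $1/Z$. In the sector with one $d$ fermion and $E=e$, SU($n$) symmetry gives
\begin{equation}
Z\times(\text{coefficient of }t^2)=\frac{g_{\rm eff}}{n}\,\cT+(\text{a multiple of the identity}).
\label{eq:geff}
\end{equation}
Finally we let $j\to\infty$. Thus $g_{\rm eff}\cT/n\rho$ is the exact $\vec\lambda_{\rm f}\cdot\vec\lambda_{\rm imp}$ part of the on-shell amplitude, including wave function renormalization. The result of Ref.~\cite{YS} reads $g_{\rm eff}=g+g^2[\log(M/M_0)+O(1)]+\cdots$, where $M_0=\kF^2/D$ is of order $m$ or $\kF$ in the two cases.

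\subsection{Large mass behavior}

Define
\begin{equation}
b=\frac Kn,\qquad f(x)=\frac1x-b\log x,\qquad
\MK=M_0e^{f(|g|)}=M_0\,|g|^{-K/n}e^{1/|g|}.
\end{equation}

\noindent\textbf{Theorem.} {\it There are $c,C>0$ such that the following holds for every real $g\ne0$ and every mass with $M_0\le M\le c\MK$.

(i) The limits $e$, $Z$ and $g_{\rm eff}$ exist, and their perturbation series in $g$ converge to them.

(ii) If $g>0$, then $g_{\rm eff}>0$ and
\begin{equation}
\left|\frac1{g_{\rm eff}}-\frac Kn\log g_{\rm eff}-\log\frac{\MK}{M}\right|\le C .
\label{eq:main}
\end{equation}
If $g<0$, then $g_{\rm eff}=g/[1+|g|\log(M/M_0)]+O(g^2)$.

(iii) The energy $e$ is the bottom of the spectrum of $H(P)$, minimized over $P$. It is an eigenvalue of $H(0)$ with a multiplet of eigenvectors in the fundamental representation. Their squared overlap with the bare impurity on the undisturbed Fermi sea is at least $Z\ge1-C/\log(\MK/M)$.}

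\medskip
Since $c$ is small, the condition on $M$ implies that $|g|$ is small. The next three sections give the proof.

\section{Elimination of energy shells}\label{sec:shell}

\subsection{Effective operator}

Let $E_j=16^{-j}D$. Shell $j$ consists of the modes with $E_{j+1}<\omega\le E_j$. Let $\ER=\kF^2/M$, and let $J$ be the last index with $E_J\ge\ER$. With $\ell=\log16$,
\begin{equation}
0\le\log(M/M_0)-J\ell<\ell .
\label{eq:J}
\end{equation}

The modes not yet eliminated enter $H-E$ through their energy, the momentum they leave to the impurity, and their field. We replace them by an arbitrary \emph{test system} $X=(h,p,\eta)$ on an auxiliary Hilbert space. Here $h$ and the three components of $p$ are commuting normal operators. The $\eta_\mu$ are arbitrary bounded operators, and $\|\eta\|=\max_\mu\|\eta_\mu\|$. We start from
\begin{equation}
F_0(X)=h+\frac{p\cdot p}{2M}+\Delta_0(\eta),
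\end{equation}
where $\Delta_0$ is the interaction in Eq.~(\ref{eq:H}) with $\phi$ replaced by $\eta$. It obeys $\|\Delta_0\|\le\delta_0\|\eta\|^2$ with $\delta_0=C|g|$. We allow $g$ to be complex.

Adding shell $j$ to $X$ gives the test system
\begin{equation}
X'=(h',p',\eta')=(h+H_{\rm sh},\ p-P_{\rm sh},\ \phi_{\rm sh}+\Theta\eta),
\end{equation}
where $\Theta$ is the fermion parity of the shell. Let $\Pi$ project on the vacuum of the shell, and let $\bar\Pi=1-\Pi$. With $F'=F_j(X')$ we define
\begin{equation}
F_{j+1}(X)=\Pi F'\Pi-\Pi F'\bar\Pi\,(\bar\Pi F'\bar\Pi)^{-1}\,\bar\Pi F'\Pi .
\label{eq:schur}
\end{equation}
We use the elementary properties of this Schur complement, valid when $\bar\Pi F'\bar\Pi$ is invertible. The operator $F'$ is invertible exactly when $F_{j+1}$ is, and then $\Pi F'^{-1}\Pi=F_{j+1}^{-1}$. Their kernels are isomorphic. Several successive complements equal a single complement on the common vacuum. In particular, $F_j$ gives the operator used in Sec.~\ref{sec:amp}.

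We split off the value at $\eta=0$ and write
\begin{equation}
F_j(X)=T_j(h,p)+W_j(X),\qquad W_j=\sum_{i=0}^j\Delta_i ,
\end{equation}
where $\Delta_i=W_i-W_{i-1}$ for $i\ge1$. By SU($n$) and rotational symmetry, $T_j$ is a scalar function that is even in $p$. By fermion parity, $\Delta_i$ is even in $\eta$. A superscript $(2)$ will denote the part quadratic in $\eta$. We define $e_j$ and $Z_j$ by
\begin{equation}
T_j(-e_j,0)=0,\qquad Z_j^{-1}=\partial_hT_j(-e_j,0).
\end{equation}

For $j\ge1$ we call $X$ \emph{admissible at level $j$} if three conditions hold.
\begin{enumerate}
\item The joint spectrum of $(h,p)$ lies in
\[
\cD_j=\{\,{\rm dist}(h+e_{j-1},[0,\infty))<E_j/8,\quad |{\rm Im}\,p|<\sqrt{ME_j/8}\,\}.
\]
\item $\|\eta\|^2<RE_j$, where $R=256\,C_0$.
\item Each $\eta_\mu$ changes ${\rm Re}\,h$ by at most $E_j$, and ${\rm Re}\,p$ by at most $4\kF+\sqrt{ME_j}$.
\end{enumerate}
We write $x\cD_j$ for the domain with both radii multiplied by $x$.

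\subsection{One step}

We construct numbers $\delta_i$ such that, for $i\ge1$,
\begin{align}
&\|\Delta_i(X)\|\le\delta_iRE_i\quad\text{for $X$ admissible at level $i$},\label{eq:H1}\\
&|\partial_h(T_i-T_{i-1})|+M|\partial_p^2(T_i-T_{i-1})|\le C\delta_i\quad\text{on }\tfrac12\cD_i,\label{eq:H2}\\
&|e_i-e_{i-1}|\le C\varepsilon_iE_i,\qquad \varepsilon_i=\delta_0+\dots+\delta_i .\label{eq:H3}
\end{align}
The construction continues as long as $\varepsilon_j$ is below a fixed small number. Every inverse will be a norm-convergent Neumann series, so all operators depend analytically on $g$ and on the parameters introduced below.

Assume these bounds for $i\le j$. Equation~(\ref{eq:H3}) gives $\cD_{j+1}\subset\frac14\cD_i$. Scaling $\eta$ by a complex number and applying the Schwarz lemma gives
\begin{equation}
\|\Delta_i\|,\ \|\Delta_i^{(2)}\|\le\delta_i\|\eta\|^2,\qquad
\|\Delta_i-\Delta_i^{(2)}\|\le\frac{2\delta_i\|\eta\|^4}{RE_i}.
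\label{eq:schwarz}
\end{equation}
Summing Eq.~(\ref{eq:H2}) and integrating from $(-e_j,0)$, we find on $\cD_{j+1}$
\begin{equation}
\left|T_j-(h+e_j)-\frac{p\cdot p}{2M}\right|\le C\varepsilon_j\left(|h+e_j|+\frac{|p|^2}M\right).
\label{eq:T}
\end{equation}

Let $X$ be admissible at level $j+1$. Then $X'$ is admissible at every level $i\le j$. Put $T'=T_j(h',p')$, $W'=W_j(X')$ and
\begin{equation}
S=1+\frac{|h'+e_j|+|p'|^2/M}{E_j}.
\end{equation}
On the range of $\bar\Pi$ we have $H_{\rm sh}\ge E_{j+1}$, so Eq.~(\ref{eq:T}) gives $|T'|\ge cE_jS$ there. Also $\|W'\|\le C\varepsilon_jE_j$. Hence the inverse in Eq.~(\ref{eq:schur}) exists, and
\begin{equation}
F_{j+1}=T_j+\Pi W'\Pi-Q_j,\qquad
Q_j=\Pi W'\bar\Pi\,(T'+\bar\Pi W'\bar\Pi)^{-1}\,\bar\Pi W'\Pi .
\end{equation}

To estimate $\Pi W'\Pi$, consider
\[
Y_i(s,t)=\Pi\,\Delta_i(h',p',s\phi_{\rm sh}+t\Theta\eta)\,\Pi .
\]
This is even in $s$ and in $t$ separately, and $Y_i(0,1)=\Delta_i(X)$. It is bounded by $\delta_iRE_i$ for $|s|^2\le64E_i/E_j$ and $|t|^2\le4E_i/E_j$. Cauchy's estimate for the terms containing both $s^2$ and $t^2$ gives
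\begin{equation}
\|Y_i(1,1)-Y_i(1,0)-Y_i(0,1)\|\le\frac18\,\delta_i\frac{E_j}{E_i}\,RE_{j+1}.
\label{eq:mixed}
\end{equation}
The quadratic part of $\Delta_i$ does not contribute to the left side, which therefore vanishes for $i=0$. So Eq.~(\ref{eq:H1}) holds at level $j+1$ with
\begin{equation}
\delta_{j+1}=\frac18\sum_{i=1}^j\delta_i\frac{E_j}{E_i}+\frac{2\sup_X\|Q_j\|}{RE_{j+1}} .
\label{eq:delta}
\end{equation}

Next, $T_{j+1}-T_j=\sum_{i}Y_i(1,0)-Q_j|_{\eta=0}$. The term $i=0$ vanishes because $\vec\lambda_{\rm f}$ is traceless. Each other $Y_i(1,0)$ is analytic on the large domain $\cD_i$ and bounded there by $C\delta_iE_j$. The last term is analytic on $\cD_{j+1}$. Cauchy's estimate now gives Eq.~(\ref{eq:H2}) at level $j+1$. Finally, $T_{j+1}(-e_j,0)=O(\varepsilon_{j+1}E_j)$ and $\partial_hT_{j+1}=1+O(\varepsilon_{j+1})$. There is thus a unique nearby zero, and it obeys Eq.~(\ref{eq:H3}).

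It remains to bound $Q_j$ well enough to keep $\varepsilon_j$ small for all $j$.

\section{Energies above the recoil scale}\label{sec:above}

\subsection{Size of the effective interaction}

In this section $j\le J$. The local part of the interaction is
\begin{equation}
w_j(\eta)=W_j^{(2)}(-e_j,0,\eta)=\sum_{\mu\nu}w_j^{\mu\nu}\eta_\mu\eta_\nu .
\end{equation}
Fermion number, SU($n$) and the symmetries acting on $\alpha$ leave two parameters in the antisymmetric part of $w_j^{\mu\nu}$. We define them by inserting a fermion field $\eta=(\chi,\chi^\dagger)$:
\begin{equation}
Z_jw_j=\ :\!\chi^\dagger\left(\frac{g_j}n\cT+v_j\right)\chi\!:+\ \text{const},\qquad g_0=g,\quad v_0=0 .
\end{equation}

Fix $\gamma_0\ge|g|$ and define an increasing comparison sequence by
\begin{equation}
f(\gamma_j)=f(\gamma_0)-j\ell .
\label{eq:gamma}
\end{equation}
If $M\le cM_0e^{f(\gamma_0)}$, then $f(\gamma_J)\ge\log(1/c)$. We can therefore make $\gamma_J$ as small as needed by the choice of $c$. Since $\ell/2\le1/\gamma_j-1/\gamma_{j+1}\le\ell$, for each fixed $a>0$
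\begin{equation}
\sum_{i\le j}\gamma_i^{1+a}\le C_a\gamma_j^a .
\label{eq:sum}
\end{equation}
We shall prove by induction that
\begin{equation}
|g_i|+|v_i|\le2\gamma_i .
\label{eq:boot}
\end{equation}
Assume this for $i\le j$, and put $\bar\delta_j=\max_{1\le i\le j}\delta_i$, with $\bar\delta_0=0$.

We first compare $W_j^{(2)}$ with its local part. Suppose that $X$ is admissible at level $j$ and that $|h+e_j|+|p|^2/M\le AE_j$ on its spectrum, for some $A>0$. Then
\begin{equation}
\|W_j^{(2)}(X)-w_j(\eta)\|\le C\bar\delta_jA^{1/4}\|\eta\|^2 .
\label{eq:local}
\end{equation}
To see this, evaluate $\Delta_i^{(2)}$ on $(-e_j+\tau(h+e_j),\tau p,\eta)$, and let $\tau_i=c(E_i/AE_j)^{1/2}$. If $\tau_i>1$, this system is admissible at level $i$ for $|\tau|<\tau_i$. In either case the values at $\tau=0$ and $\tau=1$ differ by at most
\[
2\delta_i\|\eta\|^2\min(1,1/\tau_i)\le C\delta_i\|\eta\|^2(AE_j/E_i)^{1/4}.
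\]
The term $i=0$ does not depend on $\tau$. Summing over $i\ge1$ gives Eq.~(\ref{eq:local}).

For $j\le J$, the third admissibility condition implies that two factors of $\eta'$ map the subspace $S\le A$ into $S\le CA$. We may thus apply Eq.~(\ref{eq:local}) to $X'$ compressed to the latter subspace. Summing over $A=2,4,8,\dots$ with weight $A^{-1/2}$, and using Eq.~(\ref{eq:schwarz}) for the higher degrees, we obtain
\begin{equation}
\|(W'-w_j(\eta'))S^{-1/2}\|+\|S^{-1/2}(W'-w_j(\eta'))\|\le C\bar\delta_jE_j .
\end{equation}
The blocks $\bar\Pi w_j(\eta')\Pi$ and $\Pi w_j(\eta')\bar\Pi$ involve only the antisymmetric part of $w_j^{\mu\nu}$. Indeed, $\phi_{\rm sh}$ anticommutes with $\Theta\eta$, and the anticommutators of $\phi_{\rm sh}$ are numbers. These blocks are therefore $O(\gamma_jE_j)$. The inverse in $Q_j$, multiplied by $S^{1/2}$ on both sides, is $O(1/E_j)$. Hence $\|Q_j\|\le C(\gamma_j+\bar\delta_j)^2E_j$, and Eq.~(\ref{eq:delta}) gives
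\[
\delta_{j+1}\le\bar\delta_j/7+C(\gamma_j+\bar\delta_j)^2 .
\]
By induction and Eq.~(\ref{eq:sum}),
\begin{equation}
\bar\delta_{j+1}\le C\gamma_j^2,\qquad\varepsilon_{j+1}\le C\gamma_j .
\label{eq:size}
\end{equation}

The terms of degree four and higher are smaller still. Let $\delta_i'RE_i$ be the supremum of $\|\Delta_i-\Delta_i^{(2)}\|$. Up to $O(\gamma_j^3E_j)$, the operator $Q_j$ equals $\Pi W'^{(2)}\bar\Pi\,T'^{-1}\bar\Pi W'^{(2)}\Pi$. This has degree at most two in $\eta$, since each vertex must contain a shell field. Equation~(\ref{eq:mixed}) holds with $\delta'_i$ in place of $\delta_i$, and removing a quadratic term at most doubles a supremum. Thus
\[
\delta'_{j+1}\le\frac14\sum_{i=1}^j\delta_i'\frac{E_j}{E_i}+C\gamma_j^3 .
\]
It follows that $\delta_i'\le C\gamma_i^3$ and
\begin{equation}
\|W_j-W_j^{(2)}\|\le C\gamma_j^3\|\eta\|^4/E_j .
\label{eq:quartic}
\end{equation}

\subsection{Flow of the coupling}

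We now eliminate $N$ shells at once, starting at level $j$, with $j+N\le J$. We assume Eq.~(\ref{eq:boot}) for $i<j+N$ and set
\[
\gamma=\gamma_j,\qquad\theta=16^{-N},\qquad L=N\ell,\qquad r_j=E_j/D+\ER/E_j .
\]
We require $\theta\ge\gamma^{1/2}$, so that $\gamma_{j+N}\le2\gamma$, and we use units with $E_j=1$.

Take $X=(h,0,t(d,d^\dagger))$ with $nK$ fermion modes $d$. Then $g_{j+N}$ is the coefficient of $t^2d^\dagger\cT d/n$ in $F_{j+N}$, divided by $\partial_hF_{j+N}|_{t=0}$. Both are evaluated at $h+e_j=z$, where $z=e_j-e_{j+N}=O(\gamma)$. On $X$ with the $N$ shells added, decompose
\begin{equation}
Z_jF_j=(Z_jT_j+z_0+t^2z_1)+\cV+\cN_2+\cN_4 .
\end{equation}
Here $\cV$ is the normal-ordered local interaction with couplings $g_j,v_j$, and $z_0,z_1=O(\gamma)$ are the normal-ordering constants. The rest is $\cN_2=Z_j(W_j^{(2)}-w_j)$ and $\cN_4=Z_j(W_j-W_j^{(2)})$. At order $t^2$, $z_1$ contributes only a multiple of the identity, and we drop it.

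We expand the Schur complement in $\cV+\cN_2+\cN_4$, which has norm $O(\gamma)$. Terms with four or more vertices sum to $O(\gamma^4\theta^{-C})$. So do terms with $\cN_4$ and another vertex, by Eq.~(\ref{eq:quartic}). Cauchy's estimate gives the same bounds for the $t^2$ coefficient and the $h$ derivative.

The other terms with several vertices involve a bounded number of excitations. On such states $\cN_2=O(\gamma^2)$ by Eq.~(\ref{eq:local}). Cauchy's estimate and Eq.~(\ref{eq:size}) also give $\partial_h\cN_2=O(\gamma^2)$ and $\partial_h^2T_j=O(\gamma^2)$. The equation $T_{j+N}(-e_{j+N},0)=0$ then gives $z+z_0=O(\gamma^2/\theta)$. The energy denominators are therefore $H_{\rm sh}+O(\gamma^2/\theta+r_j)$. We may replace them by $H_{\rm sh}$, with an error $O(\theta^{-C}\gamma^2(\gamma^2+r_j))$ in $g_{j+N}$.

With the same error we may use a flat spectral density in the diagrams made of $\cV$ alone. These are then the diagrams of the static model, evaluated in Appendix~\ref{app:static}. Up to $O(\gamma^4\theta^{-C})$, four contributions to $g_{j+N}$ remain. We need their size and their change under $N\to N+1$. This replacement adds a field of norm $O(\theta^{1/2})$ and shifts $z$ by $O(\gamma\theta)$.
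\begin{enumerate}
\item The vertex $\cN_2$ with two external legs vanishes at $z=0$. It is $O(\gamma^3)$ and changes by $O(\gamma^3\theta)$.
\item The shell vacuum expectation value of $\cN_4$ is $O(\gamma^3)$. By Cauchy's estimate in the added field, it changes by $O(\gamma^3\theta^{1/2})$.
\item The normalization contributes $-g_j\,\partial_h\Pi\cN_2\Pi|_{t=0}$. In the same way, this is $O(\gamma^3)$ and changes by $O(\gamma^3\theta^{1/2})$.
\item A product of $\cV$ and $\cN_2$ has one external leg at each vertex and one excitation in between. For an excitation in a shell of energy $E$, Eq.~(\ref{eq:local}) applies with $A=CE$, because $|z|$ and $\ER$ are $O(E)$. Taking $t$ of order $\sqrt E$ to extract the mixed term, we bound the contribution of this shell by
\[
C\,\gamma E^{1/2}\cdot E^{-1}\cdot\gamma^2E^{3/4}=C\gamma^3E^{1/4}.
\]
The sum over shells is $O(\gamma^3)$ and changes by $O(\gamma^3\theta^{1/4})$.
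\end{enumerate}
Adding Eq.~(\ref{eq:static}), we find
\begin{equation}
g_{j+N}=g_j+Lg_j^2+(L^2-bL)g_j^3+c_N+O\!\left(\theta^{-C_1}\gamma^2(\gamma^2+|v_j|+r_j)\right),
\label{eq:thick}
\end{equation}
where $C_1\ge2$ is a constant, $c_N=O(\gamma^3)$ and $c_{N+1}-c_N=O(\gamma^3\theta^{1/4})$.

The same expansion applies to $v_j$, which receives no static one-loop correction. For $N=1$ we thus have
\begin{equation}
g_{j+1}=g_j+\ell g_j^2+O(\gamma_j^3+\gamma_j^2r_j),\qquad
v_{j+1}=v_j+O(\gamma_j^3+\gamma_j^2r_j).
\label{eq:oneloop}
\end{equation}
Since $\sum_{j\le J}r_j\le C$, it follows that $v_j=O(\gamma_j^2)$.

The unknown term $c_N$ drops out when we compare $N$ with $N+1$. Given $k<J$, choose $N$ so that $\theta$ is within a factor $16$ of $\gamma_k^{1/(2C_1)}$, and put $j=k-N$. Suppose that $j\ge0$ and $r_j\le\gamma_k^2$. Subtract Eq.~(\ref{eq:thick}) for $N$ from that for $N+1$, and use $g_k^2=g_j^2+2Lg_j^3+O(L^2\gamma^4)$. With $a=1/(8C_1)$, the result is
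\begin{equation}
g_{k+1}=\Phi(g_k)+O(\gamma_k^{3+a}),\qquad\Phi(x)=x+\ell x^2+(\ell^2-b\ell)x^3 .
\end{equation}
If instead $j<0$ or $r_j>\gamma_k^2$, then $\gamma_k\le Ce^{-c\min(k,J-k)}$, and we use Eq.~(\ref{eq:oneloop}). In all cases,
\begin{equation}
|g_{k+1}-\Phi(g_k)|\le C\gamma_k^2\zeta_k,\qquad
\zeta_k=\gamma_k^{1+a}+e^{-c\min(k,J-k)},\qquad\sum_{k<J}\zeta_k\le C .
\label{eq:flow}
\end{equation}

\subsection{Solution of the flow}

Define $y_0^\pm=\gamma_0$ and $y^\pm_{k+1}=\Phi(y_k^\pm)\pm C\gamma_k^2\zeta_k$. Direct expansion gives $f(\Phi(x))=f(x)-\ell+O(x^2)$. Hence $f(y_k^\pm)=f(\gamma_k)+O(1)$ as long as $y_k^\pm/\gamma_k\in[1/2,2]$. This implies $y_k^\pm=\gamma_k+O(\gamma_k^2)$, so the ratio never leaves that interval.

For small complex $x$ we have $|\Phi(x)|\le\Phi(|x|)$, because at fixed $|x|$ the quantity $|\Phi(x)/x|^2$ increases with $\cos\arg x$. Therefore $|g_k|\le y_k^+$. Together with $v_k=O(\gamma_k^2)$, this closes the induction (\ref{eq:boot}) for all complex $|g|\le\gamma_0$.

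For real $g$ the $g_k$ are real by hermiticity. If $g=\gamma_0$, then $y_k^-\le g_k\le y_k^+$, and so
\begin{equation}
g_J=\gamma_J+O(\gamma_J^2).
\label{eq:gJ}
\end{equation}

For $g<0$ we obtain a better error by taking the constant sequence $\gamma_j=|g|$. Since $J\ell\le f(|g|)\le C/|g|$, Eq.~(\ref{eq:sum}) still holds, and so does the derivation of Eqs.~(\ref{eq:size}) and (\ref{eq:oneloop}). The latter gives inductively
\begin{equation}
1/g_j=1/g-j\ell+O(1),
\label{eq:ferro}
\end{equation}
which keeps $|g_j|\ge c|g|$ and closes the induction (\ref{eq:boot}) for this sequence.

\section{Energies below the recoil scale}\label{sec:below}

\subsection{End of the flow}

For $j\ge J$, only a small part of the Fermi surface can be reached without a large recoil energy. Appendix~\ref{app:recoil} turns this fact into the operator bound
\begin{equation}
\|T'^{-1}\bar\Pi\,\Delta_i(X')\,\Pi\|\le C\delta_i\left(\frac{E_j}{\min(E_i,\ER)}\right)^{1/2},\qquad0\le i\le j .
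\label{eq:recoil}
\end{equation}
We also have $\|Q_j\|\le C\varepsilon_jE_j\|T'^{-1}\bar\Pi W'\Pi\|$. Equation~(\ref{eq:delta}) therefore becomes
\begin{equation}
\delta_{j+1}\le\frac18\sum_{i=1}^j16^{i-j}\delta_i
+C\varepsilon_j\left(4^{J-j}\varepsilon_J+\sum_{i=J+1}^j4^{i-j}\delta_i\right).
\end{equation}
Suppose that $\delta_i\le B\gamma_J^2\min(1,2^{J-i})$ for $1\le i\le j$. By Eq.~(\ref{eq:size}), this is true at $j=J$ if $B$ is large. If $B\gamma_J\le1$, then $\varepsilon_j\le C\gamma_J$, and the right side is at most $(B/7+C)\gamma_J^22^{J-j}$ with $C$ independent of $B$. The hypothesis thus propagates once $B$ is fixed large enough. We conclude that
\begin{equation}
\delta_j\le C\gamma_J^2\,2^{J-j}\quad(j>J),\qquad\varepsilon_\infty\le C\gamma_J .
\label{eq:decay}
\end{equation}
All shells can therefore be eliminated.

\subsection{Amplitude and ground state}

By Eq.~(\ref{eq:H3}), $e_j$ converges to a limit $e$. By Eqs.~(\ref{eq:H2}) and (\ref{eq:decay}), $Z_j$ converges to a limit with
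\begin{equation}
Z=Z_J+O(\gamma_J^2)=1+O(\gamma_J).
\end{equation}
The amplitude (\ref{eq:geff}) at cutoff $E_j$ is $Z_j\sum_{i\le j}\Delta_i^{(2)}$ evaluated on
\[
h=-e_j,\qquad p=\Big(1-\sum_ad_a^\dagger d_a\Big)q,\qquad\eta=t\,(ud,u^*d^\dagger).
\]
This test system is admissible for small $t$. Each term is continuous in $h$ and bounded by $\delta_it^2$, so the limit $g_{\rm eff}$ exists. For the terms with $i\le J$ we use Eq.~(\ref{eq:local}) with $A=O(1)$, and for the others Eq.~(\ref{eq:decay}). This gives
\begin{equation}
g_{\rm eff}=g_J+O(\gamma_J^2).
\end{equation}
Part (ii) now follows from Eqs.~(\ref{eq:J}), (\ref{eq:gamma}), (\ref{eq:gJ}) and (\ref{eq:ferro}).

At each cutoff, the three quantities are analytic in $|g|<\gamma_0$ and bounded uniformly in $j$. By Vitali's theorem the limits are analytic. Their Taylor coefficients are the limits of the perturbative coefficients as the cutoff is removed. After halving $c$ we may take $\gamma_0$ slightly larger than the given $|g|$. This proves part (i).

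For part (iii), let $H_j(P)$ contain only the modes with $\omega>E_j$. For real $E<e_j$, Eq.~(\ref{eq:T}) gives $T_j(-E,P)>0$ for every $P$, so $H_j(P)\ge e_j$. At $P=0$, the zero of $T_j$ yields $n$ normalized ground states $\Omega_j^a$ in the fundamental representation. The residue of the resolvent shows that their overlap with the bare states is $\sqrt{Z_j}$.

Now add the remaining modes as free modes, which does not lower the energy. The resulting operator differs from $H(P)$ by $O(|g|\sqrt{DE_j})$ in norm. Hence $H(P)\ge e$ and $(H(0)-e)\Omega_j^a\to0$. Weak limits of the $\Omega_j^a$ along a common subsequence satisfy the eigenvalue equation and transform in the same way. They have norm at most one and overlap $\sqrt Z>0$ with the bare states. Finally, with $\gamma_0=|g|$ we have $f(\gamma_J)\ge\log(\MK/M)$, so $\gamma_J\le C/\log(\MK/M)$. This completes the proof.

\section{Discussion}\label{sec:disc}

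For $g>0$, Eq.~(\ref{eq:main}) can be written as
\begin{equation}
\frac1{g_{\rm eff}}=\frac1g-\log\frac M{M_0}+\frac Kn\log\frac{g_{\rm eff}}g+O(1).
\end{equation}
The first two terms contain the logarithm of Ref.~\cite{YS}. They agree with the leading-logarithmic coupling of Ref.~\cite{Hattori} evaluated at the recoil energy. The third term has the coefficient known from the static multichannel problem \cite{NB}. All further orders, including those from the gapless excitations below $\ER$, are contained in the bounded remainder.

At the mass (\ref{eq:YS}), $\log(\MK/M)=(K/n)\log(1/g)+O(1)$. The theorem therefore applies there for small $g$, and
\begin{equation}
g_{\rm eff}(M^{\rm cr})\sim\frac{n}{K\log(1/g)}\longrightarrow0\qquad(g\to0^+).
\end{equation}
Although the one-loop term is as large as the Born term at this mass, the series converges and its sum is small. In contrast, at $M=c\MK$, Eq.~(\ref{eq:main}) bounds $g_{\rm eff}$ below by a positive number independent of $g$. Within the range of the theorem, $g_{\rm eff}\to0$ if and only if $M/\MK\to0$. In this sense the critical mass is, up to a constant factor,
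\begin{equation}
\MK\sim m\,g^{-1}e^{1/g}\quad\text{(nuclear matter)},\qquad
\MK\sim\kF\,g^{-4N_f/3}e^{1/g}\quad\text{(quark matter)}.
\end{equation}
For $g<0$ there is no enhancement in this range, as one expects from the static ferromagnetic problem \cite{Anderson}.

Part (iii) shows that the limits $g\to0$ and $M\to\infty$ must be distinguished. At any fixed $M\ge M_0$ and sufficiently weak coupling, the impurity has a ground state that retains its isospin or color, and no screened state lies lower. A screened state can be favored only if $M>c\MK$.

The theorem has several limitations. We have not evaluated $c$ and $C$, so it does not decide on which side the physical charm and bottom masses lie. It says nothing about $M>c\MK$. In particular, we have not proved that the series diverges there or that a sharp screening transition occurs. As in Ref.~\cite{YS}, the medium is a free Fermi gas and the interaction has zero range, so pairing and long-range pion or gluon exchange are not included.

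\section{Summary}

We have analyzed a recoiling SU($n$) impurity in a Fermi sea at zero temperature to all orders in the coupling. For masses up to a fixed fraction of $\MK=M_0|g|^{-K/n}e^{1/|g|}$, the perturbation series converges and the impurity has an unscreened ground state. For positive coupling the exact amplitude on the Fermi surface obeys Eq.~(\ref{eq:main}). The weak-coupling regime thus ends at a mass larger than the one-loop estimate by a factor of order $g^{-K/n}$. The nature of the ground state above this mass is left for future work.

\appendix

\section{Angular integral with recoil}\label{app:recoil}

We prove Eq.~(\ref{eq:recoil}). By Eq.~(\ref{eq:schwarz}), the terms of degree four and higher contribute $O(\delta_iE_j/E_i)$, which is small enough. It remains to treat $\Delta_i^{(2)}$.

Let $a_\kappa$ annihilate a shell excitation of energy $\omega$ and momentum $k$, and let $\chi=\Pi\chi$ be a unit vector. The projection $\bar\Pi$ is bounded by the number operator of the shell, so
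\begin{equation}
\|T'^{-1}\bar\Pi\Delta_i^{(2)}(X')\chi\|^2\le
\int d\kappa\,\big\|T_j(h'+\omega,p'-k)^{-1}\,a_\kappa\Delta_i^{(2)}(X')\chi\big\|^2 .
\label{eq:number}
\end{equation}
By Eq.~(\ref{eq:T}), the modulus of the denominator is at least $c(E_j+|{\rm Re}\,p'-k|^2/M)$.

To move $a_\kappa$ through $\Delta_i^{(2)}$, we use triangular matrices as in Ref.~\cite{KV}. Define a doubled test system $\tilde X$ by
\begin{equation}
\tilde h=\begin{pmatrix}h'+\omega&0\\0&h'\end{pmatrix},\quad
\tilde p=\begin{pmatrix}p'-k&0\\0&p'\end{pmatrix},\quad
\tilde\eta_\mu=\begin{pmatrix}-\eta'_\mu&x_\mu\\0&\eta'_\mu\end{pmatrix}.
\end{equation}
For $x_\mu=\{a_\kappa,\phi_\mu\}$, the column $\iota=(a_\kappa,1)^{\rm t}$ satisfies $\iota h'=\tilde h\iota$, $\iota p'=\tilde p\iota$ and $\iota\eta'=\tilde\eta\iota$. The operator $\Delta_i^{(2)}$ is a convergent sum of integrals of products of the $\eta_\mu$ and functions of $(h,p)$. Hence $\iota\Delta_i^{(2)}(X')=\Delta_i^{(2)}(\tilde X)\iota$. Only states with at most two shell excitations occur here, so these identities hold as square-integrable functions of $\kappa$. Since $a_\kappa\chi=0$,
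\begin{equation}
a_\kappa\Delta_i^{(2)}(X')\chi=[\Delta_i^{(2)}(\tilde X)]_{12}\,\chi=\sum_\mu x_\mu B_\mu(\omega,k).
\end{equation}
The last equality defines the vectors $B_\mu$, since the upper right block is linear in $x$.

Now regard $x$ and $k$ as free parameters at fixed $\omega$, and put $\varrho=c\min(\sqrt{ME_i},\kF)$. The system $\tilde X$ is admissible at level $i$ if $|x_\mu|\le\sqrt{C_0E_j}$ and $k$ lies in a complex polydisc of radius $2\varrho$ about a shell momentum $k_0$. By Eq.~(\ref{eq:schwarz}), $B_\mu$ is analytic in this polydisc and bounded by $C\delta_i\sqrt{E_j}$. For $i=0$ this is immediate, as $B_\mu$ is independent of $k$. Thus, with multi-indices $\beta$,
\begin{equation}
B_\mu=\sum_\beta\left(\frac{k-k_0}{2\varrho}\right)^\beta B_{\mu\beta},\qquad
\|B_{\mu\beta}\|\le C\delta_i\sqrt{E_j}.
\end{equation}

The momenta of the particles, or of the holes, with energy $\omega$ form a sphere whose radius is of order $\kF$. For any fixed vector $B$, the spectral theorem gives
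\begin{align}
\int d\Omega_k\,\big\|(E_j+|{\rm Re}\,p'-k|^2/M)^{-1}B\big\|^2
&\le\|B\|^2\sup_{y\in\mathbb R^3}\int\frac{d\Omega_k}{(E_j+|y-k|^2/M)^2}\nonumber\\
&\le\frac{CM}{\kF^2E_j}\,\|B\|^2 .
\end{align}
Cover the sphere by $O(\kF^2/\varrho^2)$ patches of radius $\varrho$. On each patch we apply this bound to every Taylor coefficient and use the triangle inequality, with $\sum_\beta2^{-|\beta|}=8$. The measure $d\kappa\,|x_\mu|^2$ is bounded by $C\,d\omega\,d\Omega_k$, and $\omega$ runs over an interval of length at most $E_j$. The right side of Eq.~(\ref{eq:number}) is therefore at most
\begin{equation}
C\,E_j\cdot\frac{\kF^2}{\varrho^2}\cdot\frac M{\kF^2E_j}\cdot\delta_i^2E_j
\le C\delta_i^2\,\frac{E_j}{\min(E_i,\ER)} .
\end{equation}

\section{The static amplitude at third order}\label{app:static}

We evaluate the static diagrams in the cutoff scheme of Sec.~\ref{sec:above}: the spectral density is one for $\theta<|\xi|\le1$, and $L=\log(1/\theta)$. We denote the couplings by $g$ and $v$. Write $\cT=2\,\mathsf t^A\mathsf T^A$, where $\mathsf t^A=\lambda^A_{\rm f}/2$ and $\mathsf T^A=\lambda^A_{\rm imp}/2$. The imaginary-time propagator is
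\[
{\cal G}(\tau)={\rm sgn}(\tau)\int_\theta^1d\omega\,e^{-\omega|\tau|},\qquad\int_0^\infty{\cal G}(\tau)\,d\tau=L .
\]
We use the identities
\[
\mathsf t^B\mathsf t^A[\mathsf T^B,\mathsf T^A]=-\frac n2\,\mathsf t^A\mathsf T^A,\qquad
\mathsf T^A\mathsf T^B\mathsf T^A=\left(C_F-\frac n2\right)\mathsf T^B,
\]
where $C_F=\mathsf T^A\mathsf T^A$.

At second order, the two time orderings of an open fermion line give
\begin{equation}
-\left(\frac{2g}n\right)^2L\,\mathsf t^B\mathsf t^A[\mathsf T^B,\mathsf T^A]=g^2L\,\frac{\cT}n .
\end{equation}
Only the commutator of the impurity matrices occurs. The coupling $v$ therefore neither contributes nor is corrected at this order. We set $v=0$ at third order; the omitted terms are included in the error of Eq.~(\ref{eq:thick}).

An open line through three vertices has six time orderings. The two in which the time is monotonic along the line have weight $L^2$. Each of the other four has weight $-L^2/2$, by symmetry between the two propagators. Their sum is
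\begin{equation}
\left(\frac{2g}n\right)^3\frac{L^2}2\,\mathsf t^C\mathsf t^B\mathsf t^A
\left([\mathsf T^C,[\mathsf T^B,\mathsf T^A]]+[[\mathsf T^C,\mathsf T^B],\mathsf T^A]\right)
=g^3L^2\,\frac{\cT}n .
\end{equation}

The remaining terms contain a closed particle--hole loop, with the integral
\[
I=\int_\theta^1\!\!\int_\theta^1\frac{d\omega\,d\omega'}{(\omega+\omega')^2}
=\log\frac{(1+\theta)^2}{4\theta}.
\]
A loop spanning the external vertex multiplies it by $1+2K(g/n)^2(C_F-n/2)I$. The normalization is $Z^{-1}=1+2K(g/n)^2C_FI$ to this order. Together they give the factor $1-(K/n)g^2I$. The amplitude through third order is therefore $\cT/n$ times
\begin{equation}
g+Lg^2+\left[L^2-b\,(L-\log4+O(\theta))\right]g^3 .
\label{eq:static}
\end{equation}

\end{document}
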